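\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Wr}{\mathsf{Wr}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}

\title{Wronskians, total positivity, and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_1\subset\cdots\subset V_{n-1}$ be a complete flag in the space of real polynomials of degree less than $n$. A theorem of Karp (2021) states that the flag is totally nonnegative precisely when no Wronskian $\Wr(V_k)$ has a zero in $(0,\infty)$, and totally positive precisely when none has a zero in $[0,\infty]$. The original proof rests on Lusztig's description of the totally positive flags as a connected component. We give a short proof that uses only linear algebra and calculus. It is an induction on degree: subtracting a suitable positive multiple of one basis polynomial from its predecessor lowers the degree of one Wronskian, keeps it positive, and leaves the others unchanged.
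\end{abstract}

\maketitle

\section{Introduction}\label{sec_introduction}

\noindent The \emph{complete flag variety} $\Fl_n(\R)$ is the set of chains $V=(V_1\subset\cdots\subset V_{n-1})$ of subspaces of $\R^n$ with $\dim V_k=k$. A flag is \emph{totally nonnegative} if each $V_k$ is the column span of an $n\times k$ matrix whose $k\times k$ minors (the \emph{Pl\"ucker coordinates} of $V_k$) are nonnegative. It is \emph{totally positive} if these minors can all be taken positive. Both notions originate in the work of Lusztig \cite{Lus94}.

Reading a vector $(a_1,\dots,a_n)$ as the polynomial $a_1+a_2x+\cdots+a_nx^{n-1}$ turns each $V_k$ into a space of polynomials. Its \emph{Wronskian} $\Wr(V_k)$ is
\[
\Wr(f_1,\dots,f_k):=\det\big(f_j^{(i-1)}\big)_{1\le i,j\le k},
\]
where $f_1,\dots,f_k$ is a basis of $V_k$; a change of basis only multiplies it by a nonzero constant. Its degree is at most $k(n-k)$, and we say that it has a zero at $\infty$ when the degree is smaller.

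\subsection*{The Wronskian criterion}
Our purpose is to give an elementary proof of the following theorem.

\begin{thm}[{Karp \cite[Theorem 1.1]{Kar24}}]\label{main}
Let $V\in\Fl_n(\R)$.
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item $V$ is totally nonnegative if and only if none of $\Wr(V_1),\dots,\Wr(V_{n-1})$ has a zero in $(0,\infty)$.
\item $V$ is totally positive if and only if none of $\Wr(V_1),\dots,\Wr(V_{n-1})$ has a zero in $[0,\infty]$.
\end{enumerate}
\end{thm}

The forward implications come from expanding the Wronskian in Pl\"ucker coordinates, so the substance lies in the converses. Our method is already visible when $n=3$.

\begin{eg}[{cf.\ \cite[Example 1.2]{Kar24}}]\label{eg_intro}
Consider the flag with basis $f_1=1+ax+bx^2$, $f_2=x+cx^2$, $f_3=x^2$. Writing $W_k:=\Wr(f_1,\dots,f_k)$, we have
\[
W_1=1+ax+bx^2,\qquad W_2=1+2cx+(ac-b)x^2,\qquad W_3=2.
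\]
Suppose that these have no zeros in $[0,\infty]$. The ratio $f_2/f_1$ has derivative $W_2/W_1^2$, so on $[0,\infty)$ it increases from $0$ towards $c/b$. Hence $b/c>0$, and
\[
f_1-\tfrac bc f_2=1+px,\qquad p:=a-\tfrac bc,
\]
is still positive on $[0,\infty)$. Take this as the new $f_1$. Next, $\Wr(f_1,f_3)/W_2=(2x+px^2)/W_2$ has derivative $2f_1/W_2^2$, so it increases from $0$ towards $1/c$. Hence $c>0$, and we replace $f_2$ by $f_2-cf_3=x$. Finally, $x/(1+px)$ increases from $0$ towards $1/p$. Hence $p>0$, and we replace $f_1$ by $f_1-pf_2=1$.

We have reached the basis $1,x,x^2$ by three subtractions, with positive multipliers $b/c$, $c$, and $p$. It follows that the Pl\"ucker coordinates $a=p+b/c$, $b$, $c$, and $ac-b=cp$ are all positive.
\end{eg}

For general $n$, we start with a triangular basis whose Wronskians $W_k$ are positive on $[0,\infty)$, and take the first $W_k$ of largest degree. A classical identity shows that $\Wr(f_1,\dots,f_{k-1},f_{k+1})/W_k$ increases from $0$ towards a finite limit $1/t$. Replacing $f_k$ by $f_k-tf_{k+1}$ therefore keeps $W_k$ positive and lowers its degree. By induction, the basis arises from the monomials by column operations that preserve nonnegativity of minors. Part (i) of Theorem~\ref{main} follows by taking a limit, and part (ii) follows because its Wronskian condition is open.

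\subsection*{Relation to earlier work}
Karp proves part (ii) first. He invokes Lusztig's theorem \cite[Proposition 8.14]{Lus94} that the totally positive flags form a connected component of the set where the extreme Pl\"ucker coordinates are nonzero. He moves a given flag into this component by a large translation $x\mapsto x+t$, using the total positivity of the translation matrix, and then deduces part (i) from the $\mathrm{SL}_2$-equivariance of the Wronskian. We need none of these three results. The forward implications are proved here as in \cite{Kar24}, and our passage to the limit is a simpler form of the one used there. Karp also applies Theorem~\ref{main} to show that several conjectures in real Schubert calculus are equivalent. We do not revisit that application; the conjectures have since been proved by Karp and Purbhoo \cite{KP23}.

The operation in our induction is known. Its effect on Wronskians is the reproduction procedure of Mukhin and Varchenko \cite{MV04}, and using it to lower degrees is standard in that theory. Schechtman and Varchenko \cite[Theorem 4.4]{SV20} identified a normalized form of this procedure with multiplication by elementary bidiagonal matrices, and thereby parametrized the Wronskians of totally positive flags. Karp suggested exploring the connection with their parametrization \cite[Section 1]{Kar24}. What we add is the observation that, when the Wronskians are positive on $[0,\infty)$, the degree-lowering step automatically has the correct sign and preserves this positivity.

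Removing one bidiagonal factor at a time goes back to Whitney \cite{Whi52} and Loewner \cite{Loe55} for matrices, and was used by Carnicer and Pe\~na \cite{CP93,CP94} for bases of functions. In particular, it is shown in \cite{CP93} that if all collocation matrices $(f_j(x_i))$ of a basis at increasing points of $[a,\infty)$ have nonnegative minors, then so does its Wronskian matrix. Together with the total positivity theory of Chebyshev systems \cite{Kar68}, this offers another route to part (i). These reductions start from the nonnegativity of all minors of a matrix or kernel, whereas ours keeps track of just the $n$ polynomials $W_k$.

\subsection*{Outline}
Section~\ref{sec_background} fixes notation and proves three standard facts about determinants. Section~\ref{sec_proof} contains the proof of Theorem~\ref{main}.

\section{Minors and Wronskians}\label{sec_background}

\noindent Nothing in this section is new. We include the proofs to keep the paper self-contained.

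\subsection{Notation}
Write $[n]:=\{1,\dots,n\}$, and let $A$ be a real $n\times n$ matrix. For a $k$-element set $I\subseteq[n]$, let $\Delta_I(A)$ be the minor of $A$ in rows $I$ and columns $[k]$. We regard column $j$ of $A$ as the polynomial $f_j:=\sum_{i=1}^nA_{i,j}x^{i-1}$, and set
\[
W_k(A):=\Wr(f_1,\dots,f_k)\quad\text{for }1\le k\le n,\qquad W_0(A):=1.
\]
We omit $A$ when it is clear. The matrix $A$ \emph{represents} a flag $V$ if it is invertible and $f_1,\dots,f_k$ span $V_k$ for every $k$. In that case $W_k=\Wr(V_k)$, and the $\Delta_I(A)$ with $|I|=k$ are the Pl\"ucker coordinates of $V_k$. A matrix is \emph{lower unitriangular} if it is lower triangular with $1$'s on the diagonal.

\subsection{Column operations}
For $1\le k\le n-1$ and $t\in\R$, let $y_k(t)$ be the $n\times n$ identity matrix with an additional entry $t$ in position $(k+1,k)$. Right multiplication by $y_k(t)$ replaces $f_k$ by $f_k+tf_{k+1}$.

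\begin{lem}\label{products}
Every minor of a product of matrices $y_k(t)$ with $t>0$ is nonnegative.
\end{lem}

\begin{proof}
The minors of the identity matrix are $0$ or $1$. Right multiplication by $y_k(t)$ changes a minor only if it uses column $k$ but not column $k+1$. To such a minor it adds $t$ times the minor that uses column $k+1$ in place of column $k$.
\end{proof}

\subsection{Two Wronskian identities}
The first identity can be found in \cite[Proposition 2.3]{Pur10}.

\begin{lem}\label{expansion}
For $1\le k\le n$, we have
\[
W_k(A)=\sum_{I=\{i_1<\cdots<i_k\}\subseteq[n]}\Delta_I(A)\,\Big(\prod_{r<s}(i_s-i_r)\Big)\,x^{(i_1-1)+\cdots+(i_k-k)}.
\]
In particular, $\deg W_k\le k(n-k)$, and the coefficients of $x^0$ and $x^{k(n-k)}$ are positive multiples of $\Delta_{[k]}(A)$ and $\Delta_{[n]\setminus[n-k]}(A)$, respectively. Thus $W_n$ is a constant with the sign of $\det A$.
\end{lem}

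\begin{proof}
The Wronskian is multilinear and alternating, so $W_k=\sum_I\Delta_I(A)\Wr(x^{i_1-1},\dots,x^{i_k-1})$. The $(r,s)$-entry of the last determinant is $(i_s-1)\cdots(i_s-r+1)\,x^{i_s-r}$. After the powers of $x$ are factored out, row $r$ consists of the values at $i_1,\dots,i_k$ of a monic polynomial of degree $r-1$. What remains is therefore a Vandermonde determinant.
\end{proof}

The second is a classical identity of Jacobi; see also \cite[Section 2.4]{SV20}.

\begin{lem}\label{jacobi}
If $1\le k\le n-1$ and $W_k$ is not the zero polynomial, then
\[
\bigg(\frac{\Wr(f_1,\dots,f_{k-1},f_{k+1})}{W_k}\bigg)'=\frac{W_{k-1}W_{k+1}}{W_k^2}.
\]
\end{lem}

\begin{proof}
Consider the linear differential operator
\[
\mathcal{L}(g):=\bigg(\frac{\Wr(f_1,\dots,f_{k-1},g)}{W_k}\bigg)'-\frac{W_{k-1}\Wr(f_1,\dots,f_k,g)}{W_k^2}.
\]
In each of the two terms the coefficient of $g^{(k)}$ is $W_{k-1}/W_k$, so $\mathcal{L}(g)=\sum_{i=1}^kq_i\,g^{(i-1)}$ for some $q_i\in\R(x)$. Both terms vanish for $g=f_1,\dots,f_k$. Since the matrix $(f_j^{(i-1)})_{1\le i,j\le k}$ is invertible over $\R(x)$, every $q_i$ is zero. Now take $g=f_{k+1}$.
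\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{main}}{Theorem 1.1}}\label{sec_proof}

\noindent We first carry out the induction, and then remove the assumption of triangularity.

\begin{prop}\label{descent}
Let $A$ be lower unitriangular, and suppose that $W_1,\dots,W_n$ are positive on $[0,\infty)$. Then $A$ is a (possibly empty) product of matrices $y_k(t)$ with $t>0$.
\end{prop}

\begin{proof}
Put $d_k:=\deg W_k$, so that $d_0=d_n=0$. We use induction on $d_1+\cdots+d_{n-1}$.

If $A$ is the identity matrix, there is nothing to prove. Otherwise, let $j$ be least with $f_j\ne x^{j-1}$. Then $\deg f_j\ge j$, and $W_j=\Wr(1,x,\dots,x^{j-2},f_j)$ is a nonzero constant times $f_j^{(j-1)}$, so $d_j>0$. Hence if $k$ is the least index at which $d_k$ is largest, then
\begin{equation}\label{peak}
1\le k\le n-1\qquad\text{and}\qquad d_{k-1}+d_{k+1}<2d_k.
\end{equation}

Consider the rational function
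\[
R:=\frac{\Wr(f_1,\dots,f_{k-1},f_{k+1})}{W_k},\qquad\text{for which}\qquad R'=\frac{W_{k-1}W_{k+1}}{W_k^2}
\]
by Lemma~\ref{jacobi}. We have $R(0)=0$ because $x^k$ divides $f_{k+1}$, and $R'>0$ on $[0,\infty)$ by hypothesis. By \eqref{peak}, $R'(x)\to0$ as $x\to\infty$, so the polynomial part of $R$ is constant. Thus $R$ increases strictly from $0$ towards a finite limit, which we write as $1/t$ with $t>0$.

Let $B:=Ay_k(-t)$, the lower unitriangular matrix obtained by replacing $f_k$ with $f_k-tf_{k+1}$. Then $W_i(B)=W_i(A)$ for $i\ne k$, while
\[
W_k(B)=(1-tR)\,W_k(A).
\]
The factor $1-tR$ is positive on $[0,\infty)$ and tends to $0$ at $\infty$. So $W_k(B)$ is positive on $[0,\infty)$ and has degree less than $d_k$. By induction $B$ is a product of the required form, and hence so is $A=By_k(t)$.
\end{proof}

\begin{cor}\label{signs}
Let $A$ be a real $n\times n$ matrix such that $W_1,\dots,W_n$ are positive on $(0,\infty)$.
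\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item We have $\Delta_I(A)\ge0$ for all nonempty $I\subseteq[n]$.
\item If moreover $W_k(0)\ne0$ and $\deg W_k=k(n-k)$ for all $k$, then these inequalities are strict.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $\varepsilon>0$, let $A_\varepsilon$ be the matrix with columns $f_j(x+\varepsilon)$. Its Wronskians $W_k(x+\varepsilon)$ are positive on $[0,\infty)$. Evaluating at $0$ and using Lemma~\ref{expansion}, we see that its leading principal minors are positive. Gaussian elimination therefore gives $A_\varepsilon=LU$, with $L$ lower unitriangular and $U$ upper triangular with positive diagonal. Setting $u_k:=U_{1,1}\cdots U_{k,k}>0$, we have
\[
W_k(A_\varepsilon)=u_kW_k(L)\qquad\text{and}\qquad\Delta_I(A_\varepsilon)=u_k\Delta_I(L)\quad\text{for }|I|=k.
\]
By the first equation, Proposition~\ref{descent} applies to $L$. By the second and Lemma~\ref{products}, $\Delta_I(A_\varepsilon)\ge0$. Now let $\varepsilon\to0$.

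(ii) Fix $k$ and put $m:=k(n-k)$. The function $W_k(x)/(1+x)^m$ is positive on $[0,\infty)$ and has a nonzero limit at $\infty$, so it is bounded below there by a positive constant. Since $0\le x^i/(1+x)^m\le1$ for $x\ge0$ and $0\le i\le m$, it stays positive under small changes of the $m+1$ coefficients of $W_k$. Hence part (i) applies to every matrix sufficiently close to $A$.

On the other hand, any singular matrix is a limit of matrices with negative determinant: write it as $P\diag(1,\dots,1,0,\dots,0)\,Q$ with $P$ and $Q$ invertible, and replace the diagonal zeros by small numbers of suitable signs. So if $\Delta_I(A)$ were zero, there would be matrices $B$ arbitrarily close to $A$ with $\Delta_I(B)<0$, contradicting part (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
($\Rightarrow$) If the Pl\"ucker coordinates of $V_k$ are nonnegative, then since they are not all zero, Lemma~\ref{expansion} shows that $\Wr(V_k)$ is positive on $(0,\infty)$. If they are all positive, the same lemma shows that $\Wr(V_k)$ also has a nonzero constant term and degree $k(n-k)$.

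($\Leftarrow$) Let $A$ represent $V$. In both parts, each of $W_1,\dots,W_{n-1}$ has a constant nonzero sign on $(0,\infty)$, and $W_n$ is a nonzero constant. For $k=1,\dots,n$ in turn, negate column $k$ if necessary to make $W_k$ positive on $(0,\infty)$. The two parts of the theorem now follow from the two parts of Corollary~\ref{signs}.
\end{proof}

\begin{rmk}
By Lemma~\ref{expansion}, a lower unitriangular matrix with nonnegative minors satisfies the hypothesis of Proposition~\ref{descent}. The Loewner--Whitney factorization of such matrices \cite{Whi52,Loe55} is therefore a consequence of the argument, with the parameters given by limits at $\infty$ of ratios of Wronskians.
\end{rmk}

\end{document}
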